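\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\eg}{\mathsf{eg}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\sobs}{\mathsf{sobs}(\mathbb{S}_{\Z})}

\title{Surfaces as Obstructions to the Erd\H{o}s-P\'osa Property for Minors:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Z$ be an antichain of non-planar Kuratowski-connected graphs, at least one of which is a shallow-vortex minor. Paul, Protopapas, Thilikos, and Wiederrecht proved that $\Z$ fails to have the Erd\H{o}s-P\'osa property in a minor-closed class exactly when the class contains all graphs of some surface in which a member of $\Z$ embeds. We give a short proof of this theorem. After a few vertices are deleted, the non-planar part of every model lies behind a separation of order at most three. We lower this order to zero, one unit at a time, using submodularity and a pigeonhole argument in a grid. No model is rerouted inside a surface, and no linkage theorem is needed.
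\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa \cite{EP} showed in 1965 that a graph with few disjoint cycles can be made acyclic by deleting few vertices. Robertson and Seymour \cite{GM5} determined how far this duality extends to minors.
\begin{quote}
\textsl{The number of vertices needed to meet all $H$-minors of a graph is bounded by a function of the largest number of disjoint $H$-minors if and only if $H$ is planar.}
\end{quote}

\paragraph{Half-integral Erd\H{o}s-P\'osa.}
Their counterexamples for non-planar $H$ consist of many copies of $H$ drawn in one surface, with each vertex on at most two copies. Thomas conjectured that the duality holds for every $H$ once packings may use each vertex twice, and Liu \cite{Liu} proved this.

\subsection{The threshold of half-integrality}

Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW} asked in which minor-closed classes this relaxation is really needed. For a large family of graphs $H$, including $K_5$, $K_{3,3}$, $K_6$, and $K_7$, they showed that the surface examples are the only obstructions. Their proof starts from a structure theorem for graphs excluding a surface \cite{TW2}. It gathers the non-planar cells of a near-embedding into nests, splits and tightens these nests, and redraws models inside them with a linkage theorem.

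The same authors later described the obstructions for arbitrary antichains \cite{PPTW2}. For $K_5$ and $K_{3,3}$, closely related work is the structure theorem of Robertson and Seymour \cite{RSK} for graphs without many disjoint non-planar subgraphs.

\paragraph{Our contribution.}
We prove the main theorem of \cite{PPTW} in its full generality, disconnected graphs included, without using any lemma of that paper. Surfaces enter our upper bound in a single lemma. The packing and covering argument takes place in an arbitrary graph with a tangle.

\subsection{Notation and definitions}

Graphs are finite and simple, and $kH$ is the disjoint union of $k$ copies of $H$. A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$.

\paragraph{Packing and covering.}
Let $\Z$ be a finite set of graphs. Then $\pack_\Z(G)$ is the largest $k$ such that $kH$ is a minor of $G$ for some $H\in\Z$. A \emph{$\Z$-cover} is a set $X$ such that $G-X$ has no minor in $\Z$, and $\cover_\Z(G)$ is the least size of one. The set $\Z$ has the \emph{Erd\H{o}s-P\'osa property} in a class $\G$ if there is a function $f$ with $\cover_\Z(G)\le f(\pack_\Z(G))$ for all $G\in\G$.

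\paragraph{Kuratowski-connectivity and shallow-vortex minors.}
Let $S\subseteq V(P)$ with $|S|\le3$. We call $P$ a \emph{cap on $S$} if it can be drawn in a closed disc with $S$ on the boundary. A separation $(A,B)$ of $H$ is \emph{minimal} if each of $H[A\setminus B]$ and $H[B\setminus A]$ has a component adjacent to every vertex of $A\cap B$. The graph $H$ is \emph{Kuratowski-connected} \cite{RST} if, for every minimal separation $(A,B)$ of order at most three, $H[A]$ or $H[B]$ is a cap on $A\cap B$.

The \emph{shallow-vortex grid} $\mathscr V_n$ is the cylindrical grid with $n$ cyclic rows and $4n$ columns, together with the edges $v_{4i-3}v_{4i-1}$ and $v_{4i-2}v_{4i}$ for $1\le i\le n$, where $v_1\dots v_{4n}$ is the first row. The minors of these graphs are the \emph{shallow-vortex minors}.

We write $\mathbb H^-$ for the family of minor antichains that consist of non-planar Kuratowski-connected graphs and contain a shallow-vortex minor. Antichains are finite by the Graph Minor Theorem.

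\paragraph{Surfaces and Dyck-grids.}
Surfaces are closed and connected, and $\eg$ denotes Euler genus. We write $\Sigma'\preceq\Sigma$ if $\Sigma$ arises from $\Sigma'$ by adding handles and cross-caps. Let $\mathbb S_\Z$ be the set of surfaces in which no member of $\Z$ embeds, and let $\sobs$ be the set of $\preceq$-minimal surfaces outside $\mathbb S_\Z$. It contains at most one orientable and at most one non-orientable surface.

The \emph{Dyck-grid} $\mathscr D^\Sigma_t$ is a cylindrical grid with $t$ rows to which bundles of edges are added, representing the handles and cross-caps of $\Sigma$ (see \cite{TW2}). We use only the following property.

\begin{proposition}[\cite{GH,TW2}]\label{dyck}
Every $\mathscr D^\Sigma_t$ embeds in $\Sigma$. Every graph that embeds in $\Sigma$ is a minor of $\mathscr D^\Sigma_t$ for all large $t$.
\end{proposition}

Finally, $\EP_\Z(G)$ is the largest $t$ such that $\mathscr D_t^\Sigma$ is a minor of $G$ for some $\Sigma\in\sobs$.

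\subsection{Our results}

We give a new proof of the following.

\begin{theorem}[{\cite[Theorem 1.2]{PPTW}}]\label{main}
Let $\Z\in\mathbb H^-$ and let $\G$ be a minor-closed class. Then $\Z$ has the Erd\H{o}s-P\'osa property in $\G$ if and only if $\EP_\Z$ is bounded in $\G$.
\end{theorem}

The substance lies in the upper bound.

\begin{theorem}\label{upper}
For every $\Z\in\mathbb H^-$ there is a function $f$ such that every graph $G$ with $\pack_\Z(G)<k$ and $\EP_\Z(G)<t$ satisfies $\cover_\Z(G)\le f(k,t)$.
\end{theorem}

Known bounds for the results we cite give $f(k,t)=2^{\poly(k)}\poly(t)$; see Section~\ref{gap}. The bound in \cite{PPTW} is $2^{\poly(t)+O(k)}$, which is better in $k$ and worse in $t$. That paper also gives algorithms, which we do not reprove.

\subsection{Outline of the proof}

\paragraph{The role of Kuratowski-connectivity.}
Fix a $K_5$- or $K_{3,3}$-minor of $H$. In a model of $H$, it points to one side of each separation of order at most three, and the other side can be replaced by a cap. The idea of this replacement is from \cite{PPTW}. Following one Kuratowski minor, in the spirit of \cite{RST}, makes it immediate that a side that is pointed to keeps this property when it grows.

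\paragraph{Reaching order three.}
Given a large tangle, we take a torso of bounded genus from the structure theorem of Thilikos and Wiederrecht \cite{TW}. We minimize its genus and then its size, a standard device (compare \cite{GM17}). The torso becomes 4-connected and lies in a surface where $H$ does not embed. So every model points to the small side of a separation of order at most three.

\paragraph{From order three to order zero.}
Suppose many such separations are jointly linked to the tangle. They attach to a large grid in an order that we cannot control. We sacrifice some of them as wires, which gives each of the others a private piece of the grid and hence a copy of $H$. If instead only few are jointly linked, deleting a bounded set lowers the order of all of them. This set is found by the branching argument for important separators \cite{Marx}, and it plays the role of a cut-covering set \cite{KW}.

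The alternative between packing non-planar cells and enclosing them behind few small separations appears in topological form in both \cite{PPTW} and \cite{RSK}. To our knowledge, the use of wires and the surface-free reduction of the order are new.

\paragraph{From local to global.}
A counterexample has a tangle that points towards its models. This is a standard argument, used for instance by Reed \cite{Reed}, and it finishes the proof.

\subsection{Organization of the paper}

Section~\ref{prelim} lists the tools that we cite. Section~\ref{lemmas} proves three lemmata on small separations. Section~\ref{local} proves a local theorem for one tangle, and Section~\ref{global} derives Theorem~\ref{upper} from it. Section~\ref{final} completes the proof of Theorem~\ref{main}, and Section~\ref{conclusion} contains open problems.

\section{Preliminaries}\label{prelim}

\subsection{Basic concepts}

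We identify components with their vertex sets, and $N(C)$ is the set of vertices outside $C$ with a neighbour in $C$. A \emph{model} $\varphi$ of $H$ in $G$ assigns disjoint connected \emph{branch sets} $\varphi(v)\subseteq V(G)$ to the vertices of $H$, so that adjacent vertices receive adjacent sets. We need two routine facts about grids.

\begin{observation}\label{strip}
For every $n$ there is $\ell$ with the following property. Take a grid with at least $\ell$ rows and at least $\ell$ columns, and a set $S$ of at most three new vertices matched to its top row. In this graph, every cap on $S$ with at most $n$ vertices has a model $\varphi$ with $z\in\varphi(z)$ for all $z\in S$.
\end{observation}

\begin{proof}
As $|S|\le3$, the cap can be drawn in a rectangle with $S$ on the top side in any prescribed order. A fine enough grid then contains a model whose branch sets for $S$ reach the top row in this order. Six more rows suffice to join any three positions to any other three, in order, by disjoint paths. There are only finitely many caps to consider.
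\end{proof}

\begin{observation}[also noted in \cite{PPTW}]\label{copies}
If $F$ is a shallow-vortex minor, then so is $kF$.
\end{observation}

\begin{proof}
Cut $\mathscr V_{3kn}$ into $k$ sectors of $12n$ columns. In each sector keep the first $n$ rows of the middle $4n$ columns, with their $n$ crosses. Close these rows into cycles by $n$ nested paths through the side columns and the next $n$ rows. This gives $k\mathscr V_n$ as a minor.
\end{proof}

\subsection{Tangles}

A \emph{tangle} $\T$ of order $\theta$ in $G$ consists of exactly one of $(A,B)$ and $(B,A)$ for each separation of order less than $\theta$, such that no three members $(A_i,B_i)$ satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$. The following facts are standard consequences of the definition \cite{GM10}.
\begin{itemize}
\item[(T1)] Let $(A,B),(A',B')\in\T$. A separation $(C,D)$ of order less than $\theta$ lies in $\T$ if $C\subseteq A$ or if $D\supseteq B\cap B'$.
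\item[(T2)] For $|Y|<\theta$ there is a component $\beta(Y)$ of $G-Y$ such that a separation $(A,B)$ with separator $Y$ lies in $\T$ exactly when $\beta(Y)\subseteq B$. Any two of these components intersect or are adjacent. In particular, if $\beta(Y')$ avoids $Y$, then $\beta(Y')\subseteq\beta(Y)$.
\item[(T3)] For $|X|<\theta$, the set $\T-X$ of all $(A\setminus X,B\setminus X)$ with $(A,B)\in\T$ and $X\subseteq A\cap B$ is a tangle of order $\theta-|X|$ in $G-X$.
\end{itemize}
The \emph{rank} $\rho(W)$ of $W\subseteq V(G)$ is the least order of a separation $(A,B)\in\T$ with $W\subseteq A$, or $\infty$ if there is none. If $|W|<\theta$, then $(W,V(G))\in\T$ and so $\rho(W)\le|W|$. We call $W$ \emph{free} if $\rho(W)=|W|$.

\subsection{Results from the literature}

The first result is the form of the Graph Minor Structure Theorem that we use. It predates \cite{PPTW}, where its local form is used in the same role. The \emph{torso} of a bag of a tree decomposition is the graph induced by the bag, with its intersection with each neighbouring bag made into a clique.

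\begin{proposition}[Thilikos and Wiederrecht \cite{TW}]\label{vortex}
For every shallow-vortex minor $F$ there are $\alpha$ and $\gamma$ such that every $F$-minor-free graph has a tree decomposition in which each torso has Euler genus at most $\gamma$ after the deletion of at most $\alpha$ vertices. One may take $\gamma=\poly(|V(F)|)$ and $\alpha=2^{\poly(|V(F)|)}$.
\end{proposition}

The \emph{face-width} of a graph embedded in a surface other than the sphere is the least number of vertices on a non-contractible simple closed curve that meets the graph only in vertices.

\begin{proposition}[Robertson and Seymour \cite{GM7}]\label{facewidth}
Let $F$ embed in a surface $\Sigma$ other than the sphere. There is $w$ such that every graph embedded in $\Sigma$ with face-width greater than $w$ has $F$ as a minor.
\end{proposition}

\begin{proposition}[Marx, Seymour, and Wollan {\cite[1.3]{MSW}}]\label{rooted}
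Let $v_1,\dots,v_n$ be distinct vertices on the outer face of a plane graph $P$. There is $\theta$ with the following property. If $W$ is a free set of size $n$ for a tangle of order at least $\theta$ in $G$, then $P$ has a model $\varphi$ in $G$ in which every $\varphi(v_i)$ contains a vertex of $W$.
\end{proposition}

\begin{proposition}[Robertson and Seymour \cite{GM5}]\label{grid}
Graphs with no $n\times n$ grid minor have treewidth bounded by a function of $n$. If $G$ has treewidth less than $w$ and no $kH$-minor, then $\cover_{\{H\}}(G)\le k|V(H)|w$.\footnote{The second statement is the argument of \cite[Section 8]{GM5}. The models of each component of $H$ give a family of subtrees of the decomposition tree. Either some family is met by fewer than $k|V(H)|$ nodes, or each family has $k|V(H)|$ disjoint members. In the second case $k$ members of every family can be chosen so that all of them are disjoint.}
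\end{proposition}

\section{Preliminary results}\label{lemmas}

Throughout Sections~\ref{lemmas} to~\ref{global}, we fix $\Z\in\mathbb H^-$ and positive integers $k$ and $t$. A \emph{constant} is a number depending only on $\Z$, $k$, and $t$.

\subsection{Models of non-planar Kuratowski-connected graphs}

Separations of order zero show that each $H\in\Z$ has exactly one non-planar component. This component is Kuratowski-connected and embeds in the same surfaces as $H$. Let $\J$ be the set of these components. A \emph{$\J$-model} is a model of a member of $\J$.

For each $J\in\J$ fix a model of $K_5$ or $K_{3,3}$ in $J$, and call its branch sets the \emph{marks} of $J$. If $\varphi$ is a model of $J$ in $G$, its \emph{anchors} are the sets $\bigcup_{v\in M}\varphi(v)$, where $M$ is a mark. They form a model of $K_5$ or $K_{3,3}$ in $G$. A set of vertices \emph{holds} $\varphi$ if it contains at least two anchors, and a separation $(A,B)$ \emph{holds} $\varphi$ if $A\setminus B$ does.

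\begin{observation}\label{side}
Consider a model of $K_5$ or $K_{3,3}$ in $G$ and a separation $(A,B)$ of order at most three. Exactly one of $A\setminus B$ and $B\setminus A$ contains two or more branch sets. Any two branch sets in $A\setminus B$ lie in the same component of $G[A]$.
\end{observation}

\begin{proof}
The branch sets that avoid $A\cap B$ lie in $A\setminus B$ or in $B\setminus A$, and adjacent ones lie on the same side. For $K_5$ there are at least two of them, all on one side. For $K_{3,3}$ there are at least three, so two are on one side. Two on each side would be four vertices of one colour class.

Two branch sets in $A\setminus B$ are joined by two paths that are disjoint outside these sets. A path that leaves $A$ uses two vertices of $A\cap B$, so one of the two paths stays in $A$.
\end{proof}

\begin{lemma}[Replacement lemma]\label{replace}
Let $\varphi$ be a model of $J\in\J$ in $G$, held by a separation $(A,B)$ of order at most three. Then there are a cap $P$ on $A\cap B$, otherwise disjoint from $G$ and with at most $|V(J)|+3$ vertices, and a model $\varphi'$ of $J$ in $G[A]\cup P$, such that $\varphi'(v)=\varphi(v)$ whenever $\varphi'(v)\subseteq A\setminus B$.
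\end{lemma}

\begin{proof}
Let $S$ be the set of vertices of $J$ whose branch sets meet $A\cap B$, so $|S|\le3$. The vertices whose branch sets lie in $A\setminus B$ form a union of components of $J-S$, and this union contains two marks. If one of these components contains two marks, let $D$ be that component. Otherwise let $D$ be the union of two of them that contain one mark each.\footnote{The second case occurs when $J=K_{3,3}$ and $S$ is a colour class. No single component can serve there, an exception to the statement of Lemma 3.1 in the arXiv version of \cite{PPTW}.} In the second case both components have neighbourhood $S$, because the three or more marks adjacent to the mark inside a component all meet the neighbourhood of that component. So in both cases some component of $J[D]$ is adjacent to every vertex of $N(D)$. We claim that $J-D$ is a cap on $N(D)$.

Let $(A',B')$ be a minimal separation of $J$ of order at most three with $D\subseteq A'\setminus B'$. Add a new vertex to $J[A']$ and make it form a clique with $A'\cap B'$. By Observation~\ref{side}, at most one mark lies in $B'\setminus A'$. The new vertex can stand in for that mark, so the resulting graph has a $K_5$- or $K_{3,3}$-minor. It would be planar if $J[A']$ were a cap on $A'\cap B'$. Hence, by Kuratowski-connectivity, $J[B']$ is a cap on $A'\cap B'$.

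Now consider the components $Q$ of $J-D-N(D)$. If $N(Q)=N(D)$ for one of them, then $(D\cup N(D),V(J)\setminus D)$ is minimal and the claim follows. Otherwise each $Q$ has at most two neighbours, all in $N(D)$. Each separation $(V(J)\setminus Q,Q\cup N(Q))$ is minimal, so $J[Q\cup N(Q)]$ is a cap on $N(Q)$. These caps and the edges within $N(D)$ fit side by side in one disc with $N(D)$ on its boundary. This proves the claim.

To obtain $P$, take a copy of $J-D$ and identify each $s\in N(D)$ with a vertex of $\varphi(s)\cap A\cap B$. Then add the remaining vertices of $A\cap B$ and all edges within $A\cap B$. This is a cap on $A\cap B$. Put $\varphi'(v)=\varphi(v)$ for $v\in D$, put $\varphi'(s)=\varphi(s)\cap A$ for $s\in N(D)$, and put $\varphi'(v)=\{v\}$ for all other $v$. The sets $\varphi'(s)$ are connected because $A\cap B$ is now a clique. Edges of $J$ with an end in $D$ are realized in $G[A]$, and all others in $P$.
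\end{proof}

\subsection{The packing lemma}

Let $\T$ be a tangle in $G$ and $r\in\{1,2,3\}$. An \emph{$r$-gadget} is a separation $(A,B)\in\T$ of order $r$ that holds a $\J$-model and for which $G[A]$ is connected. A family of $r$-gadgets is \emph{independent} if their separators are pairwise disjoint and have a free union.

\begin{lemma}[Packing lemma]\label{packing}
There are constants $q$ and $\theta_1$ such that, if a tangle of order at least $\theta_1$ in $G$ has an independent family of $q$ $r$-gadgets, then $\pack_\Z(G)\ge k$.
\end{lemma}

\begin{proof}
Let $\ell$ be given by Observation~\ref{strip} for $n=3+\max_{H\in\Z}|V(H)|$. Put
\[
m=k|\Z|,\qquad L=18m,\qquad q=4\ell L^3.
\]
Let $\Gamma$ be the $rq\times rq$ grid, and let $\Gamma^+$ arise from it by attaching a pendant vertex to each vertex of the top row. Choose $\theta_1>3q$ large enough for Proposition~\ref{rooted} to apply to $\Gamma^+$ and its pendant vertices, for each $r$. Let the gadgets be $(A_i,B_i)$, with separators $S_i$, and let $W=\bigcup_iS_i$.

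\emph{Attaching the gadgets to a grid.}
The separation $(A_i\cup W,B_i)$ lies in the tangle and has separator $W\cap B_i$. As $W$ is free, $W\subseteq B_i$. Thus $S_j\subseteq B_i\setminus A_i$ whenever $j\ne i$. The connected graph $G[A_j]$ therefore avoids $S_i$ and meets $B_i\setminus A_i$, so it lies in $B_i\setminus A_i$. Hence the sets $A_i$ are pairwise disjoint.

Take a model of $\Gamma^+$ from Proposition~\ref{rooted}. The branch set of each pendant vertex contains exactly one vertex of $W$, and the other branch sets contain none. For each $i$, the union of the branch sets that avoid $S_i$ is connected and contains $W\setminus S_i$, so it lies in $B_i\setminus A_i$. A branch set that meets $S_i$ does so in one vertex. It therefore stays connected, and adjacent to the grid, when we remove $A_i\setminus B_i$ from it. After contracting branch sets we obtain a minor of $G$ that consists of the disjoint graphs $G[A_1],\dots,G[A_q]$ and $\Gamma$, together with a perfect matching between $W$ and the top row of $\Gamma$.

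\emph{Choosing triples.}
Cut $\Gamma$ into $L$ \emph{strips}, each of $rq/L\ge\ell$ consecutive columns. The \emph{type} of a gadget is the set of strips to which its separator is matched. There are at most $L^3$ types. We greedily choose $m$ triples of gadgets, so that the gadgets in one triple have the same type and different triples have disjoint types. This is possible: fewer than $m$ triples use fewer than $3m$ strips, and these strips are matched to fewer than $3m\cdot3q/L=q/2$ gadgets. More than $2L^3$ gadgets avoid them, and three of those have the same type.

\emph{Using gadgets as wires.}
Consider one triple. Let $(A,B)$ be one of its gadgets, and call the other two \emph{spare}. Let the \emph{home strip} be a strip that is matched to the largest number of vertices of $A\cap B$. As $r\le3$, the type contains at most two other strips, and each is matched to exactly one vertex $z\in A\cap B$. For each such strip take a different spare gadget $(A_j,B_j)$, and contract both the strip and $G[A_j]$ into $z$. The spare gadgets are also matched to the home strip. So $A\cap B$ is now matched to distinct vertices in the top row of the home strip.

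By Lemma~\ref{replace}, there is a cap $P$ on $A\cap B$ such that $G[A]\cup P$ has a minor $J\in\J$. Choose $H\in\Z$ with non-planar component $J$, and add the planar components of $H$ to $P$. The result is still a cap, so Observation~\ref{strip} finds it in the home strip. Thus the triple and its strips contain $H$ as a minor. The $m=k|\Z|$ triples give disjoint minors, and $k$ of these are the same member of $\Z$.
\end{proof}

\subsection{Separations of almost minimum order}

\begin{lemma}\label{push}
Let $\T$ be a tangle of order greater than $d$ in $G$, and let $W\subseteq V(G)$. There is a set $Y$ of at most $\sum_{j=1}^{d-\rho(W)+1}d^{\,j}$ vertices with the following property. For every $(A,B)\in\T$ of order at most $d$ with $W\subseteq A$, there is $(A',B')\in\T$ such that
\[
A\setminus B\subseteq A'\setminus B'\qquad\text{and}\qquad|(A'\cap B')\setminus Y|\le|A\cap B|-\rho(W).
\]
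\end{lemma}

\begin{proof}
We use downward induction on $\rho(W)$. If $\rho(W)>d$, take $Y=\emptyset$. Otherwise choose $(A_0,B_0)\in\T$ of order $\rho(W)$ with $W\subseteq A_0$ and with $A_0$ maximal. Each $y\in A_0\cap B_0$ has a neighbour outside $A_0$, since otherwise $(A_0,B_0\setminus\{y\})\in\T$ would have smaller order. By the maximality of $A_0$, the set $W_y=A_0\cup N(y)$ has rank greater than $\rho(W)$. Let $Y_y$ be the set that induction provides for $W_y$, and put
\[
Y=(A_0\cap B_0)\cup\bigcup_{y\in A_0\cap B_0}Y_y.
\]
This set has the required size.

Let $(A,B)$ be as in the statement. The orders of $(A\cap A_0,B\cup B_0)$ and $(A\cup A_0,B\cap B_0)$ sum to $|A\cap B|+\rho(W)$. The first order is at least $\rho(W)$, by (T1) and since $W\subseteq A\cap A_0$. So the second separation has order at most $|A\cap B|$, and it lies in $\T$ by (T1). Replacing $(A,B)$ by it, we may assume that $A_0\subseteq A$.

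If $A_0\cap B_0\subseteq B$, then $A\cap B$ contains $\rho(W)$ vertices of $Y$, and $(A,B)$ itself will do. Otherwise some $y\in A_0\cap B_0$ lies in $A\setminus B$. Then $W_y\subseteq A$, and the property of $Y_y$ gives $(A',B')$.
\end{proof}

\section{The local structure theorem}\label{local}

Call a graph $G$ \emph{tame} if $\pack_\Z(G)<k$ and $\EP_\Z(G)<t$. Subgraphs of tame graphs are tame.

\subsection{Reaching order three}

\begin{lemma}\label{three}
There is a constant $c$ with the following property. If $\T$ is a tangle of order greater than $c+4$ in a tame graph $G$, then there is a set $X$ with $|X|\le c$ such that every $\J$-model in $G-X$ is held by a separation in $\T-X$ of order at most three.
\end{lemma}

\begin{proof}
Let $\hat H\in\Z$ be a shallow-vortex minor. Then $k\hat H$ is a shallow-vortex minor by Observation~\ref{copies}, and it is not a minor of $G$. Let $\alpha$ and $\gamma$ be given by Proposition~\ref{vortex} for $k\hat H$.

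For each surface $\Sigma\notin\mathbb S_\Z$ with $\eg(\Sigma)\le\gamma$, choose $\Sigma'\in\sobs$ with $\Sigma'\preceq\Sigma$. Let $F_\Sigma$ be $\mathscr D_t^{\Sigma'}$ with every edge subdivided once. This graph is triangle-free, embeds in $\Sigma$, and is not a minor of $G$. There are finitely many such $\Sigma$, and the sphere is not among them. Let $w\ge3$ satisfy Proposition~\ref{facewidth} for all pairs $(F_\Sigma,\Sigma)$, and put $c=\alpha+\gamma w$.

For disjoint $X,U\subseteq V(G)$, let $R(X,U)$ be the graph on $U$ in which two vertices are adjacent if $G-X$ has a path between them with no inner vertex in $U$. A \emph{frame} is a triple $(X,U,\Sigma)$ such that
\begin{itemize}
\item[(a)] $X\cup U$ meets every component $\beta(Y')$ given by (T2),
\item[(b)] $R(X,U)$ embeds in the surface $\Sigma$, and
\item[(c)] $\eg(\Sigma)\le\gamma$ and $|X|\le\alpha+(\gamma-\eg(\Sigma))w$.
\end{itemize}
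Frames exist. Indeed, the sets $\beta(Y')$ are connected and pairwise intersect or are adjacent. By the Helly property of subtrees, some bag of the decomposition from Proposition~\ref{vortex} meets them all. Let $X$ be the set deleted from its torso, and let $U$ be the rest of the bag.

Choose a frame with $\eg(\Sigma)$ minimum and, subject to this, with $|U|$ minimum. Fix an embedding of $R=R(X,U)$ in $\Sigma$.

Let $Y\subseteq U$ with $|X\cup Y|\le c+4$. The components of $R-Y$ are the non-empty intersections of $U$ with components of $G-X-Y$. By (a), the set $U_Y=U\cap\beta(X\cup Y)$ is one of them. By (T2), any $\beta(Y')$ that avoids $X\cup Y$ lies in $\beta(X\cup Y)$, and so meets $U_Y$. Hence
\begin{equation}\label{hit}
X\cup Y\cup U_Y\text{ meets every }\beta(Y').
\end{equation}

\medskip\noindent\textbf{Claim 1.} \emph{$R$ is 4-connected.}

We have $|U|\ge5$, since $U_Y\ne\emptyset$ whenever $|Y|\le4$. Suppose that $|Y|\le3$ and $R-Y$ has a component $Q\ne U_Y$. The graph $R(X,U\setminus Q)$ arises from $R$ by contracting $Q$ to a vertex of degree at most three and then replacing this vertex by a clique on its neighbours. So it embeds in $\Sigma$. By \eqref{hit}, $(X,U\setminus Q,\Sigma)$ is a frame, which contradicts the choice of $U$.

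\medskip\noindent\textbf{Claim 2.} \emph{Either $\Sigma$ is the sphere or $R$ has face-width greater than $w$.}

Otherwise a non-contractible simple closed curve meets $R$ only in a set $Y$ of at most $w$ vertices. Cutting along it shows that the component $R[U_Y]$ of $R-Y$ embeds in a surface $\Sigma^*$ of smaller Euler genus. Since $R[U_Y]=R(X\cup Y,U_Y)$, it follows from \eqref{hit} that $(X\cup Y,U_Y,\Sigma^*)$ is a frame. This contradicts the choice of $\Sigma$.

\medskip\noindent\textbf{Claim 3.} \emph{Every triangle of $R$ bounds a face that is a disc, and $R$ contains no $K_4$.}

By Claim 2 and since $w\ge3$, a triangle is contractible, so it separates $\Sigma$. By Claim 1, one side contains no vertex and is therefore a face. This face is a disc by Claim 2. In a $K_4$, the three edges at a vertex would be pairwise consecutive around that vertex. The vertex would then have degree three in $R$, contrary to Claim 1.

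\medskip
The neighbours in $U$ of a component of $G-X-U$ form a clique of $R$. So there are at most three of them.

\medskip\noindent\textbf{Claim 4.} \emph{No member of $\Z$ embeds in $\Sigma$.}

Otherwise $F_\Sigma$ is a minor of $R$, by Claim 2. Let $M$ be a minimal subgraph of $R$ with this minor. It consists of a tree on each branch set and one edge for each edge of $F_\Sigma$, so it is triangle-free. Assign each edge of $M$ that is not in $G$ to a component of $G-X-U$ adjacent to both of its ends. A component receives at most two edges, and these have a common end. Contracting each component that receives an edge into such an end shows that $M$ is a minor of $G$. Then so is $F_\Sigma$, a contradiction.

\medskip
For each clique $S$ of $R$, including the empty one, let $C_S$ be the union of the components of $G-X-U$ whose set of neighbours in $U$ is $S$. Since $\beta(X\cup S)$ meets $U$, it is not one of these components. So $(C_S\cup S,V(G-X)\setminus C_S)$ lies in $\T-X$, and it has order at most three. It remains to show that every $\J$-model in $G-X$ is held by some $C_S$.

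Suppose that a model of $J\in\J$ is held by none of them, and pick a clique $S$. By Observation~\ref{side}, the separation $(V(G-X)\setminus C_S,C_S\cup S)$ holds the model. By Lemma~\ref{replace}, we can replace $C_S$ by a cap on $S$ and still have a model of $J$. An anchor of the new model that lies in another set $C_{S'}$ is an anchor of the old model, so no other $C_{S'}$ holds the new model. We can therefore continue until all the sets $C_S$ have been replaced.

Now $J$ is a minor of a graph obtained from $G[U]$ by attaching one cap to each clique of $R$. This graph embeds in $\Sigma$. By Claim 3, the caps on triangles can be drawn in the faces that these triangles bound. Every other cap can be drawn beside an edge, at a vertex, or inside a face. So $J$ embeds in $\Sigma$, and hence so does a member of $\Z$. This contradicts Claim 4.
\end{proof}

\subsection{Lowering the order}

Let $q$ and $\theta_1$ be the constants of Lemma~\ref{packing}.

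\begin{lemma}\label{lower}
Let $r\in\{1,2,3\}$ and let $\T$ be a tangle of order at least $\theta_1+81q^3$ in a tame graph $G$. There is a set $Y$ with $|Y|\le81q^3$ such that every $\J$-model in $G-Y$ that is held by a separation in $\T$ of order at most $r$ is held by a separation in $\T-Y$ of order less than $r$.
\end{lemma}

\begin{proof}
Build an independent family of $r$-gadgets by adding one gadget at a time for as long as possible. By Lemma~\ref{packing}, this stops with fewer than $q$ gadgets. Let $W$ be the union of their separators, so $\rho(W)=|W|$. Apply Lemma~\ref{push} with $d=|W|+2\le3q$. It gives a set $Y$ of size at most $d+d^2+d^3\le81q^3$.

Let $\varphi$ be a $\J$-model in $G-Y$ held by $(A,B)\in\T$ of order at most $r$. It suffices to find $(A',B')\in\T$ that holds $\varphi$ and satisfies $|(A'\cap B')\setminus Y|<r$. Indeed, $(A'\setminus Y,B'\setminus Y)$ then lies in $\T-Y$ and still holds $\varphi$.

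By Observation~\ref{side}, the anchors in $A\setminus B$ lie in one component of $G[A]$. By moving the other components to $B\setminus A$, we may assume that $G[A]$ is connected. If the order of $(A,B)$ is now less than $r$, we are done.

Otherwise $(A,B)$ is an $r$-gadget that cannot be added to the family. So some $(C,D)\in\T$ of order less than $|W|+r$ satisfies $W\cup(A\cap B)\subseteq C$. Since $A\cap B\subseteq C$, the separator of $(A\cup C,B\cap D)$ is contained in $C\cap D$. This separation therefore has order less than $|W|+r$ and lies in $\T$. It holds $\varphi$, and $W\subseteq A\cup C$. Applying the property of $Y$ to it gives the required $(A',B')$.
\end{proof}

\begin{theorem}\label{localthm}
There is a constant $\theta$ such that, for every tangle of order $\theta$ in a tame graph $G$, there is a set $X$ with $|X|<\theta$ for which $G[\beta(X)]$ contains no $\J$-model.
\end{theorem}

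\begin{proof}
Put $\theta=c+5+\theta_1+243q^3$, and let $\T$ be the tangle. Delete the set given by Lemma~\ref{three}. Then apply Lemma~\ref{lower} with $r=3$, $r=2$, and $r=1$, each time to the graph and tangle left by the earlier deletions. Let $X$ be the union of the four deleted sets. Every $\J$-model in $G-X$ is held by a separation in $\T-X$ of order zero, and so has anchors outside $\beta(X)$.
\end{proof}

\section{The global theorem}\label{global}

Let $\theta$ be the constant of Theorem~\ref{localthm}, and let $\nu(G)$ be the largest number of pairwise disjoint $\J$-models in $G$.

\subsection{From local to global}

\begin{lemma}\label{connected}
If $G$ is tame and $\nu(G)\ge1$, then $\cover_\J(G)\le4\theta\nu(G)-\theta$.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$, and recall that the members of $\J$ are connected. Suppose that some separation $(A,B)$ of order less than $\theta$ has a $\J$-model in each of $G_1=G[A\setminus B]$ and $G_2=G[B\setminus A]$. Then
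\[
\cover_\J(G)\le\theta+(4\theta\nu(G_1)-\theta)+(4\theta\nu(G_2)-\theta)\le4\theta\nu(G)-\theta.
\]
So assume that there is no such separation. We may also assume that $\cover_\J(G)>3\theta$. Then every separation of order less than $\theta$ has exactly one orientation $(A,B)$ with a $\J$-model in $B\setminus A$.

These orientations form a tangle. Indeed, for any three of them some $\J$-model avoids all three separators, and this model lies outside all three sets $A$. In this tangle every $\beta(X)$ contains a $\J$-model, which contradicts Theorem~\ref{localthm}.
\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $G$ be tame. Choose a constant $p$ such that, for every $H\in\Z$, the $p\times p$ grid contains $k$ disjoint copies of the union of the planar components of $H$ as a minor. If $G$ has no $(3\theta+p)\times(3\theta+p)$ grid minor, then Proposition~\ref{grid} bounds $\cover_{\{H\}}(G)$ by a constant for each $H\in\Z$, and we are done.

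Otherwise fix a model of this grid. Orient each separation of order less than $\theta$ towards the side that contains the rows and columns missed by its separator. Any three separators miss a common row, so this is a tangle. Let $X$ be the set given by Theorem~\ref{localthm}. Then $G[\beta(X)]$ contains no $\J$-model, but it has a $p\times p$ grid minor.

Put $G'=G-X-\beta(X)$. If $\nu(G')\ge k|\Z|$, then $G'$ has $kJ$ as a minor for some $J\in\J$. Together with the grid in $\beta(X)$, this gives $\pack_\Z(G)\ge k$, which is false. So by Lemma~\ref{connected}, $G'$ has a $\J$-cover of size at most $4\theta k|\Z|$. Its union with $X$ is a $\J$-cover of $G$, and hence a $\Z$-cover.
\end{proof}

\subsection{The size of the gap}\label{gap}

Fix $\Z$ and let $k$ and $t$ vary. Proposition~\ref{vortex} gives $\alpha=2^{\poly(k)}$ and $\gamma=\poly(k)$. In Proposition~\ref{facewidth}, $w$ can be taken polynomial in $|V(F)|$ and $\eg(\Sigma)$ \cite{GSW}, so $w=\poly(k,t)$. We have $q=O(k^3)$ and $p=O(k)$. The proof in \cite{MSW} obtains $\theta_1$ from the grid theorem for tangles, applied to a grid of side $O(q^2)$. The grid theorem has polynomial bounds, both for treewidth \cite{CC} and for tangles \cite[Section 14]{KTW}. Hence $f(k,t)=\poly(\alpha,k,t)=2^{\poly(k)}\poly(t)$.

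\section{Proof of the main theorem}\label{final}

\subsection{Proof of the lower bound}

The construction is the classical one from \cite{GM5}.

\begin{lemma}\label{lowerbound}
Let $\Z\in\mathbb H^-$, and suppose that some $H\in\Z$ embeds in $\Sigma$. On the class of graphs that embed in $\Sigma$, the parameter $\pack_\Z$ is bounded and $\cover_\Z$ is unbounded.
\end{lemma}

\begin{proof}
The members of $\Z$ are non-planar, and Euler genus is additive over components \cite{MT}. So $\pack_\Z\le\eg(\Sigma)$ on this class.

Draw $n$ embedded copies of $H$ in $\Sigma$ in general position, so that different copies meet only in finitely many crossings of two edges. Place a vertex at each crossing, and subdivide edges to make the graph simple. The result embeds in $\Sigma$ and contains $n$ subdivisions of $H$, with each vertex in at most two of them. So every $\Z$-cover has at least $n/2$ vertices.
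\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
If $\EP_\Z<t$ on $\G$, then Theorem~\ref{upper} gives $\cover_\Z(G)\le f(\pack_\Z(G)+1,t)$ for all $G\in\G$.

Suppose that $\EP_\Z$ is unbounded on $\G$. As $\sobs$ is finite and $\G$ is minor-closed, there is $\Sigma\in\sobs$ with $\mathscr D^\Sigma_t\in\G$ for infinitely many $t$. By Proposition~\ref{dyck}, $\G$ contains every graph that embeds in $\Sigma$. Some member of $\Z$ embeds in $\Sigma$, so by Lemma~\ref{lowerbound}, $\Z$ does not have the Erd\H{o}s-P\'osa property in $\G$.
\end{proof}

\section{Conclusion and open problems}\label{conclusion}

\paragraph{Where the hypotheses are used.}
Once the non-planar components have been identified, Kuratowski-connectivity is used only in Lemma~\ref{replace}. The shallow-vortex minor in $\Z$ is used only to apply Proposition~\ref{vortex}. So the same proof gives Theorem~\ref{main} for every antichain of non-planar Kuratowski-connected graphs, provided that $\G$ excludes some shallow-vortex grid.

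\paragraph{A polynomial gap.}
The authors of \cite{PPTW} ask whether the gap can be made polynomial. One of the two exponential steps they identify is the linkage theorem, which our proof avoids. The only bound in Section~\ref{gap} that is not polynomial is $\alpha$, so a polynomial version of Proposition~\ref{vortex} would answer their question. The methods of \cite{GSW} make such a version plausible, but we do not prove it here.

\end{document}
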